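\documentclass{amsart}
\usepackage{amsmath,amssymb,combelow}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\ext}{{\wedge}^{\bullet}}
\newcommand{\tg}{\widetilde{\gamma}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

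\title[A short proof of the AGT relations]{A short proof of the AGT relations for sheaves on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Negu\cb t proved that the Ext operator between two moduli spaces of stable sheaves on a surface commutes with the currents of the deformed $W$--algebra, up to explicit linear factors. We give a short proof of his theorem in the same generality. We move the Ext operator along a flag of sheaves one step at a time, and each step is the residue theorem for a single rational function of one variable. No multiple contour integrals are needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $S$ be a smooth projective surface over an algebraically closed field of characteristic $0$, and put $q=[\omega_S]$. Choose a rank $r\geq 1$, a first Chern class $c_1$ and an ample divisor $H$. The $H$--stable sheaves with these invariants have a moduli space:
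$$
\CM=\bigsqcup_{c\in\BZ}\CM_c
$$
where $c$ is the second Chern class. By Bogomolov's inequality, $\CM_c$ is empty for $c\ll 0$. Our hypotheses are those of \cite{AGT}:
\begin{itemize}
\item Assumption A: $r$ and $c_1\cdot H$ are coprime.
\item Assumption S: $\omega_S$ is trivial, or $c_1(\omega_S)\cdot H<0$.
\end{itemize}
Then every $\CM_c$ is smooth and projective, and $\CM\times S$ carries a universal sheaf $\CU$, chosen compatibly for the various $c$ as in \cite[Subsection 5.9]{Univ}.

Let $\CM'$ be a second such moduli space, with the same $r$ but possibly different $c_1$ and $H$. Objects attached to $\CM'$ will carry a prime.

\subsection{}
Let $m=m_0/t$, where $m_0$ is a line bundle on $S$ and $t$ is a formal variable. The universal sheaves give a $K$--theory class $\CE$ on $\CM\times\CM'$, namely:
\begin{equation}
\label{eqn:e}
\CE(\CF,\CF')=\mathrm{R}\Gamma(m)-\mathrm{RHom}(\CF',\CF\otimes m)
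\end{equation}
Its total exterior power $\ext\CE=\sum_{j\geq 0}(-1)^j\wedge^j\CE$ is a rational function of $t$.

\begin{definition}
\textup{(\cite{CO,CNO,AGT})} The \textbf{Ext operator} $A=A_m$ is the correspondence from $\CM'$ to $\CM$ given by the class $\ext\CE$.
\end{definition}

As in \cite{AGT}, the theorems below are identities of rational functions in $t$. They specialize to $t=1$ whenever $A$ does.

\subsection{}
The deformed $W$--algebra of $\mathfrak{gl}_r$ acts on the rational $K$--theory of $\CM$ through operators $W_{n,k}:K_\CM\to K_{\CM\times S}$, see \cite{Wsurf,Hecke}. We will only use their definition, which is recalled in Subsection \ref{sub:operators}. Set:
$$
W_k(x)=\sum_{n\in\BZ}\frac{W_{n,k}}{x^n},\qquad u=\det\CU,\qquad u'=\det\CU',\qquad \gamma=\frac{m^ru}{q^ru'}
$$
The purpose of this paper is to give a simpler proof of the main theorem of \cite{AGT}:

\begin{theorem}[Negu\cb t]
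\label{thm:main}
For every $k\geq 1$, one has:
\begin{equation}
\label{eqn:main}
(1-x)\,A\,W'_k(x)=m^k\left(1-\frac{x}{q^k}\right)W_k(\gamma x)\,A
\end{equation}
The coefficient of each power of $x$ is an equality of classes on $\CM\times\CM'\times S$.
\end{theorem}

\subsection{}
Formula \eqref{eqn:main} is a version of the Alday--Gaiotto--Tachikawa correspondence for bifundamental matter. In rank $1$, the Ext operator was computed by Carlsson and Okounkov \cite{CO} in cohomology, and by Carlsson, Nekrasov and Okounkov \cite{CNO} in $K$--theory. For framed sheaves on the plane, its commutation with length one modifications was found in \cite{BFMZZ}, the case $k=1$ of \eqref{eqn:main} is in \cite{W}, and \cite{FOS} gives an algebraic treatment through generalized Macdonald functions.

For projective surfaces and arbitrary rank, the only earlier proof we know is that of \cite{AGT}. It imports from \cite{Wsurf} two formulas which write push-forwards from the space of flags of length $n$ as $n$--fold nested contour integrals, with an interaction factor for each pair of variables. It then compares different nestings of the contours, once for the operators that raise $c_2$ and once for those that lower it. The two resulting relations are combined by means of ordered $q$--difference operators.

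We do not evaluate these push-forwards at all. Instead, we cut a flag into two pieces, of lengths $a$ and $b$, and insert the Ext class at the cut. This defines correspondences $X_{a,b}$, which interpolate between the two orders of composition. The residue theorem in one variable computes $X_{a,b+1}-X_{a+1,b}$, and the answer is zero unless $a=0$ or $b=0$ (Lemma \ref{lem:step}). Thus the relation for the raising operators is a telescoping sum. The relation for the lowering operators is its Serre dual, so it needs no second residue computation. The only special input is the construction of flags of length $1$ and $2$ inside projective bundles (Proposition \ref{prop:proj}), on which the integral formulas of \cite{Wsurf} also rest.

The correspondences $X_{a,b}$ and Lemma \ref{lem:step} are, to our knowledge, new. Formulas \eqref{eqn:var 1}--\eqref{eqn:var 2}, the statement of Proposition \ref{prop:lu} and the final cancellation are due to \cite{AGT}; we prove all of them here. The case $a=b=0$ of Lemma \ref{lem:step} is the length one computation of \cite{BFMZZ,AGT}. The Serre duality symmetry of the Ext operator was observed in \cite{CO}. An interpolation along a flag also appears in the main theorem of \cite{Hecke}, where it is used to commute two Hecke operators.

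\subsection{}
Setting a parameter equal to $0$ in our argument recovers the second theorem of \cite{AGT}, which concerns the Heisenberg operators $P_{\pm n}$ (see Subsection \ref{sub:heis}).

\begin{theorem}[Negu\cb t]
\label{thm:heis}
For every $n\geq 1$, one has:
$$
AP'_{-n}-\gamma^nP_{-n}A=(1-\gamma^n)A,\qquad AP'_n-\gamma^{-n}P_nA=(\gamma^{-n}-q^{rn})A
$$
\end{theorem}

Section \ref{sec:flags} contains definitions and standard facts. Both theorems are proved in Section \ref{sec:ext}.

\section{The moduli space of flags}
\label{sec:flags}

\subsection{}
For a projective derived scheme $X$, let $K_X$ be the Grothendieck ring of perfect complexes, tensored with $\BQ$. Pull-backs and fiber products are derived. All our push-forwards are along proper quasi-smooth maps, so base change and the projection formula apply. Infinite disjoint unions are treated one component at a time.

By a \emph{correspondence} from $\CM'$ to $\CM$ we mean a class on $\CM\times\CM'\times S$. We multiply correspondences by convolution over the middle moduli space, the point $s\in S$ being common to the two factors. This is the product denoted by $xy|_\Delta$ in \cite{AGT}. We pull $A$ back to $\CM\times\CM'\times S$, so the compositions in \eqref{eqn:main} are also products of this kind. A class on $\CM\times S$ is regarded as a diagonal correspondence.

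\subsection{}
For $n\geq 0$, consider the space of flags of stable sheaves:
$$
\fZ_n=\{\CF_0\subset\CF_1\subset\dots\subset\CF_n,\ s\in S\}
$$
in which each $\CF_i/\CF_{i-1}$ has length $1$ and is supported at $s$. These quotients define line bundles $\CL_1,\dots,\CL_n$. More precisely, $\fZ_0=\CM\times S$, the spaces $\fZ_1$ and $\fZ_2$ are the smooth schemes of \cite{Univ,Wsurf}, and for $n>2$ one defines the derived scheme:
\begin{equation}
\label{eqn:zn}
\fZ_n=\fZ_2\times_{\fZ_1}\dots\times_{\fZ_1}\fZ_2\qquad(n-1\text{ factors})
\end{equation}
It is called $\fZ_n^\bullet$ in \cite{AGT}. We will use the maps:
$$
p_+,p_-:\fZ_n\to\CM\times S,\qquad \pi_+,\pi_-:\fZ_{n+1}\to\fZ_n
$$
where $p_+=(\CF_0,s)$ and $p_-=(\CF_n,s)$, while $\pi_+$ forgets the largest sheaf and $\pi_-$ forgets the smallest one. We write $\CF_i|_s$ for the pull-back of $\CU$ along $(\CF_i,s)$.

If $\Gamma:\fZ_1\to\fZ_1\times S$ is the graph of $s$, then the universal sheaves on $\fZ_1\times S$ satisfy:
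\begin{equation}
\label{eqn:ses}
0\to\CF_0\to\CF_1\to\Gamma_*\CL_1\to 0
\end{equation}
The last term is supported in codimension $2$, so it has trivial determinant. Hence the line bundle $u=\det(\CF_i|_s)$ on $\fZ_n$ does not depend on $i$.

\subsection{}
\label{sub:operators}
Define classes on $\fZ_n$ by $\phi_0(y)=\theta_0=1$ and, for $n\geq 1$:
$$
\phi_n(y)=\frac1{1-y/\CL_n},\qquad \theta_n=\prod_{i=1}^n\frac{u}{(-q\CL_i)^r}
$$
They give the following correspondences from $\CM$ to itself:
$$
L_n(y)=p_{+*}\big(\phi_n(y)\,p_-^*\big),\qquad E(y)=\ext(\CU/y),\qquad U_n(y)=p_{-*}\big(\theta_n\phi_n(y)\,p_+^*\big)
$$
Write $[F(y)]_k$ for the coefficient of $(-y)^{-k}$ in the expansion of $F$ at $y=\infty$. The operators of \cite[Section 2]{AGT} are then $L_{n,k}=[L_n(y)]_k$, $E_k=[E(y)]_k$, $U_{n,k}=q^n[U_n(y)]_k$, and:
$$
W_{n,k}=\sum_{\substack{n_2-n_1=n\\ k_0+k_1+k_2=k}}q^{(k-1)n_2}L_{n_1,k_1}E_{k_0}U_{n_2,k_2}
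$$
with all summation indices non-negative. We form the generating series:
$$
L(x,y)=\sum_{n\geq 0}L_n(y)x^n,\qquad U(w,y)=\sum_{n\geq 0}U_n(y)w^n
$$
(our $U$ series is normalized differently from that of \cite{AGT}). The definition of $W_{n,k}$ becomes:
\begin{equation}
\label{eqn:w}
W_k(x)=\big[L(x,y)\,E(y)\,U(q^k/x,y)\big]_k
\end{equation}
Since $u$ is constant along flags, it commutes with $L$, $E$ and $U$. So in a product of these operators with one copy of $A$, we may treat $\gamma$, like $q$ and $m$, as a scalar.

\subsection{}
Let $\CW\to\CV$ be a map of vector bundles on $X$, and let $\BP_X(\CV)$ be the bundle of rank $1$ quotients of $\CV$. The \emph{projectivization} of $\CW\to\CV$ is the derived zero locus of $\CW\to\CV\to\CO(1)$ in $\BP_X(\CV)$. We call $\CV-\CW\in K_X$ its \emph{class}. The following statement is the construction of $\fZ_1$ and $\fZ_2$ in \cite[Section 2]{Univ} and \cite[Section 4]{Wsurf}; see also \cite[Section 2]{Hecke}.

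\begin{proposition}
\label{prop:proj}
There is a resolution $0\to\CW\to\CV\to\CU\to 0$ by vector bundles, and the maps below are the projectivizations of the indicated morphisms:
$$
\begin{array}{lll}
\pi_-:\fZ_1\to\fZ_0,\quad & \CW\to\CV, & \CO(1)=\CL_1\\[2pt]
\pi_+:\fZ_1\to\fZ_0, & q\CV^\vee\to q\CW^\vee, & \CO(-1)=\CL_1\\[2pt]
\pi_-:\fZ_2\to\fZ_1, & \coker(q\CL_2\hookrightarrow\CW)\to\CV, & \CO(1)=\CL_1\\[2pt]
\pi_+:\fZ_2\to\fZ_1, & \coker(q\CL_1^{-1}\hookrightarrow q\CV^\vee)\to q\CW^\vee,\quad & \CO(-1)=\CL_2
\end{array}
$$
In the last two lines, $\CV$ and $\CW$ are taken at $(\CF_1,s)$, the numbering is that of $\fZ_2$, and the hooked arrows are inclusions of subbundles.
\end{proposition}

By \eqref{eqn:zn}, every map $\pi_\pm:\fZ_{n+1}\to\fZ_n$ is a base change of one of these four. Let $\CN$ be the line bundle that it forgets. In the numbering of the target $\fZ_n$, we obtain:
\begin{align}
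&\pi_-\text{ has class }\ \CF_0|_s+q\CL_1, & &\CN=\CO(1) \label{eqn:minus}\\
&\pi_+\text{ has class }\ -q(\CF_n|_s)^\vee+q\CL_n^{-1}, & &\CN=\CO(-1) \label{eqn:plus}
\end{align}
The terms $q\CL_1$ and $q\CL_n^{-1}$ are omitted when $n=0$.

\subsection{}
\label{sub:rational}
A \emph{rational function} will be an element $F(z)$ of $K_X\otimes_\BQ\BQ(t,y)(z)$. We write $\Res_cF$ for the residue of $F(z)\,dz/z$ at $z=c$. It is computed in the second tensor factor, so the usual residue theorem holds.

All our bundles are pulled back from smooth projective varieties, where classes of rank $0$ are nilpotent. Thus $\ext(z\CV)$ equals $(1-z)^{\rk\CV}$ modulo nilpotents. For $\CG=\CV-\CW$, it follows that $\ext(z\CG)=\ext(z\CV)/\ext(z\CW)$ is a unit of $K_X[z,(1-z)^{-1}]$ with value $1$ at $z=0$. As for vector bundles, one has:
\begin{equation}
\label{eqn:flip}
\ext(z\CG)=(-z)^{\rk\CG}\det\CG\cdot\ext(\CG^\vee/z)
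\end{equation}
For a line bundle $\CN$, the finite Taylor expansion in $\CN-1$ defines $F(\CN z)$. It also defines $F(\CN)$ if $F$ is regular at $1$. Since $F(\CN z)=\exp(\log\CN\cdot z\partial_z)F(z)$, the form $(F(\CN z)-F(z))\,dz/z$ is exact. Recalling that $m=m_0/t$, we deduce:
\begin{equation}
\label{eqn:rescale}
\Res_1F(mz)=\Res_{1/t}F(z)
\end{equation}
In this language, the projective bundle formula reads as follows.

\begin{lemma}
\label{lem:push}
If $\rho$ is a projectivization of class $\CG$ and $F$ is regular at $1$, then:
$$
\rho_*F(\CO(1))=\Res_1\frac{F(z)}{\ext(\CG/z)},\qquad \rho_*F(\CO(-1))=-\Res_1\frac{F(z)}{\ext(z\CG)}
$$
\end{lemma}

\begin{proof}
The substitution $z\mapsto 1/z$ reduces the second formula to the first. By the Koszul complex, pushing forward to $\BP_X(\CV)$ multiplies $F$ by $\ext(\CW/z)$, so we may assume $\CW=0$. Both sides depend linearly on a finite jet of $F$ at $1$, so we may take $F=z^d$ with $d\geq 1$. The left side is then $\Sym^d\CV$. On the right, the only pole other than $1$ is $\infty$, where $1/\ext(\CV/z)=\sum_jz^{-j}\Sym^j\CV$. So the right side is $\Sym^d\CV$ too.
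\end{proof}

\section{Moving the Ext operator}
\label{sec:ext}

\subsection{}
A length one modification changes the class \eqref{eqn:e} as follows:
\begin{align}
\CE(\CF_0,\CF')&=\CE(\CF_1,\CF')+m\CL_1\,(\CF'|_s)^\vee & &\text{on }\fZ_1\times\CM' \label{eqn:var 1}\\
\CE(\CF,\CF_0')&=\CE(\CF,\CF_1')+\frac{m}{q\CL'_1}\,\CF|_s & &\text{on }\CM\times\fZ'_1 \label{eqn:var 2}
\end{align}
To see this, insert \eqref{eqn:ses} into \eqref{eqn:e} and use the projection formula for $\Gamma$. For \eqref{eqn:var 2} one also uses $(\Gamma_*\CL'_1)^\vee=\Gamma_*((q\CL'_1)^{-1})$, which holds because $\Gamma$ is a regular embedding of codimension $2$ whose normal bundle has determinant $q^{-1}$.

\subsection{}
For $a,b\geq 0$, consider pairs of flags supported at the same point:
$$
Y_{a,b}=\fZ_a\times_S\fZ'_b=\{\CF_0\subset\dots\subset\CF_a,\ \ \CF'_0\subset\dots\subset\CF'_b,\ \ s\}
$$
We evaluate the Ext class on the two inner sheaves, and push forward to the two outer ones by the map $\sigma=(\CF_0,\CF'_b,s):Y_{a,b}\to\CM\times\CM'\times S$. Explicitly, put:
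$$
\lambda=\begin{cases}(m\CL_a)^{-1}&\text{if }a>0\\ 0&\text{if }a=0\end{cases}
\qquad\qquad
\mu=\begin{cases}q\CL'_1&\text{if }b>0\\ y&\text{if }b=0\end{cases}
$$
and define:
\begin{equation}
\label{eqn:x}
X_{a,b}=\sigma_*\left(\frac{C}{1-\lambda\mu}\right),\qquad\text{where }C=\gamma^a\,\phi'_b(y)\cdot\ext\CE(\CF_a,\CF'_0)
\end{equation}
The denominator is invertible, because it equals $1$, $1-t$ or $1-ty$ modulo nilpotents. When one of the flags has length $0$, the definition reads:
\begin{equation}
\label{eqn:ends}
X_{0,n}=A\,L'_n(y),\qquad X_{n,0}=\gamma^nL_n(y/m)\,A
\end{equation}

\begin{lemma}
\label{lem:step}
For all $a,b\geq 0$, one has:
$$
X_{a,b+1}-X_{a+1,b}=\delta_{a,0}\,A\,L'_b(y)-\delta_{b,0}\,\gamma^aL_a\left(\frac{qy}m\right)E\left(\frac{qy}m\right)A\,E'(y)^{-1}
$$
\end{lemma}

\begin{proof}
We work on $Y_{a,b}$, and abbreviate $\CU=\CF_a|_s$ and $\CU'=\CF'_0|_s$. Let:
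\begin{equation}
\label{eqn:r}
R(z)=\frac{g(z)}{(1-q\lambda z)\left(1-\frac{\mu}z\right)},\qquad
g(z)=\frac{\ext\left(\frac{m\CU}{qz}\right)}{\ext\left(\frac{\CU'}z\right)}
=\gamma\,\frac{\ext\left(\frac{qz}m\,\CU^\vee\right)}{\ext\left(z\,{\CU'}^\vee\right)}
\end{equation}
The two expressions for $g$ agree by \eqref{eqn:flip}, since $\CU$ and $\CU'$ both have rank $r$. They show that $g(\infty)=1$ and $g(0)=\gamma$. As $\mu$ is invertible, $R(0)=0$. By Subsection \ref{sub:rational}, the form $R(z)\,dz/z$ can therefore have poles only at $1$, $1/t$, $y$ and $\infty$. We will compute $\sigma_*(C\Res_cR)$ at each of these four points $c$.

\medskip

\noindent\emph{The point $1$.} Consider $\pi_-:Y_{a,b+1}\to Y_{a,b}$, which forgets the smallest sheaf of the second flag, together with a line bundle $\CN$. By \eqref{eqn:var 2}, the class whose push-forward defines $X_{a,b+1}$ is:
$$
\pi_-^*C\cdot\frac{\ext\left(\frac{m\CU}{q\CN}\right)}{1-q\lambda\CN}\cdot
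\begin{cases}1&\text{if }b>0\\ (1-y/\CN)^{-1}&\text{if }b=0\end{cases}
$$
This is a function of $\CN$ that is regular at $1$. By \eqref{eqn:minus} and Lemma \ref{lem:push}, to apply $\pi_{-*}$ we replace $\CN$ by $z$, divide by $\ext(\CU'/z)$, divide also by $1-q\CL'_1/z$ if $b>0$, and take $\Res_1$. Whether or not $b=0$, the result is $C\Res_1R$. Hence:
$$
\sigma_*(C\Res_1R)=X_{a,b+1}
$$

\noindent\emph{The point $1/t$.} Consider $\pi_+:Y_{a+1,b}\to Y_{a,b}$, which forgets the largest sheaf of the first flag, together with a line bundle $\CN$. By \eqref{eqn:var 1}, the class whose push-forward defines $X_{a+1,b}$ is:
$$
\pi_+^*C\cdot\frac{\gamma}{\ext\left(m\CN\,{\CU'}^\vee\right)\left(1-\frac{\mu}{m\CN}\right)}
$$
Again it is regular at $\CN=1$. By \eqref{eqn:plus} and Lemma \ref{lem:push}, to apply $\pi_{+*}$ we replace $\CN$ by $z$, multiply by $\ext(qz\,\CU^\vee)/(1-q\lambda mz)$, and take $-\Res_1$. By the second expression for $g$, the result is $-C\Res_1R(mz)$. Hence \eqref{eqn:rescale} gives:
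$$
\sigma_*(C\Res_{1/t}R)=-X_{a+1,b}
$$

\noindent\emph{The point $y$.} There is a pole only if $b=0$. In that case it is simple, with residue $g(y)/(1-q\lambda y)=\phi_a(qy/m)\,g(y)$. By the first expression for $g$:
$$
\sigma_*(C\Res_yR)=\delta_{b,0}\,\gamma^aL_a\left(\frac{qy}m\right)E\left(\frac{qy}m\right)A\,E'(y)^{-1}
$$

\noindent\emph{The point $\infty$.} Since $\lambda$ is invertible for $a>0$, we have $R(\infty)=\delta_{a,0}$. Hence:
$$
\sigma_*(C\Res_\infty R)=-\delta_{a,0}\,A\,L'_b(y)
$$
The four residues add up to zero, which is the required identity.
\end{proof}

\begin{proposition}
\label{prop:lu}
The following identities of power series in $x$ and $w$ hold:
\begin{align}
(1-x)\,A\,L'(x,y)E'(y)&=L\left(\gamma x,\tfrac ym\right)A\,E'(y)-x\,L\left(\gamma x,\tfrac{qy}m\right)E\left(\tfrac{qy}m\right)A \label{eqn:l}\\
(1-w)\,E\left(\tfrac ym\right)U\left(\tfrac w\gamma,\tfrac ym\right)A&=E\left(\tfrac ym\right)A\,U'\left(w,\tfrac yq\right)-w\,A\,E'(y)U'(w,y) \label{eqn:u}
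\end{align}
\end{proposition}

\begin{proof}
For $n\geq 1$, sum Lemma \ref{lem:step} over $a+b=n-1$. The left side telescopes, and \eqref{eqn:ends} gives:
\begin{equation}
\label{eqn:telescope}
AL'_n(y)-\gamma^nL_n\left(\tfrac ym\right)A=AL'_{n-1}(y)-\gamma^{n-1}L_{n-1}\left(\tfrac{qy}m\right)E\left(\tfrac{qy}m\right)A\,E'(y)^{-1}
\end{equation}
Multiplied on the right by $E'(y)$, this is the coefficient of $x^n$ in \eqref{eqn:l}. The constant terms of \eqref{eqn:l} agree trivially.

To obtain \eqref{eqn:u}, let $B$ be the Ext operator from $\CM$ to $\CM'$ with parameter $q/m$. For $B$, the role of $t$ is played by $1/t$, and that of $\gamma$ by $\tg=u'/(m^ru)$. Formula \eqref{eqn:l} for $B$, in the variables $(w,y/m)$, is:
\begin{equation}
\label{eqn:l for b}
(1-w)\,B\,L\left(w,\tfrac ym\right)E\left(\tfrac ym\right)=L'\left(\tg w,\tfrac yq\right)B\,E\left(\tfrac ym\right)-w\,L'(\tg w,y)E'(y)\,B
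\end{equation}
By Serre duality, the transpose of $B$ is the class $\ext(\CE^\vee)$ on $\CM\times\CM'$. Put $D=(-1)^{\rk\CE}\det\CE$, and let $\dagger$ denote transposition followed by multiplication by $D$. Then $B^\dagger=A$ by \eqref{eqn:flip}. Taking determinants in \eqref{eqn:var 1} and \eqref{eqn:var 2} at each step of a flag, we find:
$$
D(\CF_n,\CF')=\gamma^{-n}\theta_n\,D(\CF_0,\CF'),\qquad D(\CF,\CF'_0)=\tg^{-n}\theta'_n\,D(\CF,\CF'_n)
$$
on $\fZ_n\times\CM'$ and $\CM\times\fZ'_n$, respectively. Now $U_n$ differs from the transpose of $L_n$ exactly by the class $\theta_n$ on $\fZ_n$. So the projection formula yields:
\begin{equation}
\label{eqn:dagger}
\big(B\,L(w,y)\big)^\dagger=U(w/\gamma,y)\,A,\qquad\big(L'(\tg w,y)\,B\big)^\dagger=A\,U'(w,y)
\end{equation}
An extra factor $E$ or $E'$ only multiplies the class being pushed forward by the exterior power of one of the sheaves. It is therefore carried along by $\dagger$, with the order of the factors reversed. Thus $\dagger$ turns \eqref{eqn:l for b} into \eqref{eqn:u}, term by term.
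\end{proof}

\subsection{}
It remains to multiply each of these two identities by the missing factor of \eqref{eqn:w}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set:
$$
\alpha=\Big[L\left(\gamma x,\tfrac ym\right)A\,E'(y)\,U'(w,y)\Big]_k,\qquad
\beta=\Big[L\left(\gamma x,\tfrac ym\right)E\left(\tfrac ym\right)A\,U'\left(w,\tfrac yq\right)\Big]_k
$$
Multiply \eqref{eqn:l} by $U'(w,y)$ on the right, and \eqref{eqn:u} by $L(\gamma x,y/m)$ on the left. Since $[F(cy)]_k=c^{-k}[F(y)]_k$, we get:
\begin{align*}
(1-x)\,A\,\big[L'(x,y)E'(y)U'(w,y)\big]_k&=\alpha-xq^{-k}\beta\\
m^k(1-w)\,\big[L(\gamma x,y)E(y)U(w/\gamma,y)\big]_k\,A&=\beta-w\alpha
\end{align*}
Restrict to $\CM_c\times\CM'_{c'}\times S$. By Bogomolov's inequality, a product that ends in $U'_n$ or begins with $L_n$ vanishes there for $n\gg 0$. So the first identity is polynomial in $w$ and the second is polynomial in $x$, and we may put $w=q^k/x$ in both. By \eqref{eqn:w}:
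$$
(1-x)\,A\,W'_k(x)=\alpha-\frac{\beta}w=-\frac{\beta-w\alpha}w=m^k\left(1-\frac1w\right)W_k(\gamma x)\,A
$$
As $1/w=x/q^k$, this is \eqref{eqn:main}.
\end{proof}

\subsection{}
\label{sub:heis}
Finally, we turn to the Heisenberg operators. In the notation of \cite[Section 2]{AGT}, we have $H_{-n}=L_n(0)$ and $H_n=q^{rn}U_n(0)$, and the $P_{\pm n}$ are determined by:
$$
H_\pm(x):=\sum_{n\geq 0}H_{\pm n}x^n=\exp\left(\sum_{n\geq 1}\frac{P_{\pm n}x^n}n\right)
$$

\begin{proof}[Proof of Theorem \ref{thm:heis}]
By \eqref{eqn:r}, the class $E(qy/m)\,A\,E'(y)^{-1}=g(y)A$ is regular at $y=0$, with value $\gamma A$. So \eqref{eqn:telescope} at $y=0$ says that:
$$
(1-x)\,A\,H'_-(x)=(1-\gamma x)\,H_-(\gamma x)\,A
$$
Write the same identity for $B$, with $q^rx$ in place of $x$, and apply \eqref{eqn:dagger}. Since $q^r\tg=1/\gamma$, the result is:
$$
(1-x/\gamma)\,A\,H'_+(x)=(1-q^rx)\,H_+(x/\gamma)\,A
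$$
Both identities have the form $AT'=TA$, for power series $T,T'$ with constant term $1$. Then $A(T')^j=T^jA$ for all $j$, so $A\log T'=(\log T)A$. The coefficients of $x^n$ are the two required formulas.
\end{proof}

\end{document}
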